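# Strand algebras, creation operators, and π-formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipshitz and Treumann showed that the Hochschild homologies of a bimodule and of its tensor square are related by a localisation spectral sequence, provided the algebra is *π-formal*. They conjectured that the strand algebras of bordered and bordered sutured Floer theory have this property.

In this paper we prove the conjecture for every arc diagram. Using Mathews' local description of strand algebras, and a symmetrised form of his creation operators, we solve the problem at each place of the arc diagram up to a twist. We then show that the twists cancel. As a consequence we answer a question of Lidman about branched double covers.

## 1 Introduction

### 1.1 Overview

Let $K\subset S^3$ be a knot, with preimage $\widetilde K$ in its branched double cover $\Sigma(K)$. Hendricks [He] constructed a spectral sequence which proves
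$$\dim\widehat{HFK}(\Sigma(K),\widetilde K)\ \ge\ \dim\widehat{HFK}(S^3,K).\tag{1}$$
Her argument is analytic. Lidman asked whether her theorem can be recovered by cutting and pasting [LT, question 1].

Lipshitz and Treumann [LT] turned this question into algebra. Cutting along a Seifert surface gives a bimodule $M$ over a strand algebra $\mathcal A=\mathcal A(\mathcal Z)$. The two groups in (1) are then the Hochschild homologies $HH(M\otimes^L_{\mathcal A}M)$ and $HH(M)$.

If $R$ is a projective resolution of the diagonal bimodule, the first of these is computed by the cyclic tensor product
$$HC(M\otimes^LM)=R\otimes_{\mathcal A}M\otimes_{\mathcal A}R\otimes_{\mathcal A}M\otimes_{\mathcal A}.$$
Rotation by a half turn gives an involution $\tau$ of this complex. Taking homology first with respect to $1+\tau$, and then with respect to the differential, gives a spectral sequence with $E^3=HH(M)$. The bimodule $M$ is *π-formal* if this spectral sequence collapses at $E^3$. The algebra is *π-formal* if all its bimodules are.

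Lipshitz and Treumann conjectured that all strand algebras are π-formal [LT, section 4.2]. This paper proves their conjecture.

We work over $\mathbb F=\mathbb Z/2$. Strand algebras are not in general $\mathbb Z$-graded, so we do not require complexes, algebras or bimodules to carry a homological grading. Any such grading may simply be forgotten.

### 1.2 Main results

**Theorem 1.1.** *For every arc diagram $\mathcal Z$, the strand algebra $\mathcal A(\mathcal Z)$ is π-formal.*

This includes pointed matched circles of every genus, with any number of strands. We deduce it from a calculation of Tate homology. For a complex $X$ with involution $\tau$, write $T(X)$ for the homology of $X((x))$ with differential $d+x(1+\tau)$.

**Theorem 1.2.** *For every differential bimodule $M$ over $\mathcal A(\mathcal Z)$ there is an isomorphism*
$$T\big(HC(M\otimes^LM)\big)\ \cong\ HH(M)((x)).$$
*If $HH(M\otimes^LM)$ is finite-dimensional, there is therefore a spectral sequence from $HH(M\otimes^LM)((x))$ to $HH(M)((x))$, and*
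$$\dim HH(M\otimes^LM)\ \ge\ \dim HH(M).$$

The bimodule need not come from a 3-manifold. When it does, we obtain a positive answer to Lidman's question.

**Corollary 1.3.** *Let $K$ be a knot with Seifert surface $F$ in a closed oriented 3-manifold $Y$, and let $\Sigma(K)$ be the branched double cover determined by $F$. In each Alexander grading $i$ there is a spectral sequence from $\widehat{HFK}(\Sigma(K),\widetilde K,i)((x))$ to $\widehat{HFK}(Y,K,i)((x))$.*

### 1.3 Construction of the isomorphism

Both $HC(M)\otimes HC(M)$ and $HC(M\otimes^LM)$ are Hochschild complexes over $\mathcal A\otimes\mathcal A$. They differ by the automorphism which swaps the two factors. We construct a Hochschild cocycle which undoes this swap in Tate homology.

The method comes from Mathews' construction of $A_\infty$ structures on the homology of $\mathcal A$ [Ma]. He splits each relevant summand of $\mathcal A$ into small local complexes. On these he inverts the differential by a *creation operator* $A^*$, which inserts a crossing and satisfies $dA^*+A^*d=1$.

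We use his decomposition to split the swap into commuting involutions $\sigma_p$, one for each place $p$ of $\mathcal Z$. At each place a symmetrised creation operator satisfies $dA^*+A^*d=1+\sigma_p$.

This homotopy does not respect products. To correct it we twist the coefficients by a module which we call a *line*. We then show that the tensor product of these lines, over all places, can be removed. This last step uses the fact that places come in matched pairs.

### 1.4 Relationship to other work

Strand algebras were introduced by Lipshitz–Ozsváth–Thurston [LOT1] and extended to arc diagrams by Zarev [Za]. Lipshitz and Treumann verified their conjecture in several cases. These suffice, in torsion $\mathrm{spin}^c$ structures, for genus 2 Seifert surfaces and for the next-to-top Alexander grading [LT, theorems 1 and 2]. Lawson [Law] interpreted their spectral sequence through topological Hochschild homology.

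Large [Lar] extended (1) to nullhomologous knots in all closed 3-manifolds, by generalising the analytic localisation theorem of Seidel–Smith [SS]; see also [HLL]. So the rank inequality coming from corollary 1.3 is known, and what is new there is the cut-and-paste proof. To our knowledge, theorems 1.1 and 1.2 were open.

Several ideas below have precedents. The comparison with the diagonal in section 4.3 is modelled on Kaledin's quasi-Frobenius maps [Ka]. Our cocycle plays the role of Seidel's equivariant pair-of-pants product [Se]. Our lines play the role of the polarisation twistings in [Lar], and the group they form imitates Dade's group of endotrivial modules [Da]. We use no results from these four papers.

### 1.5 Structure of this paper

In section 2 we recall the local description of strand diagrams and derive a product formula. In section 3 we set up Tate complexes and twisted cochains. In section 4 we introduce the creation operator and solve the local problem, and in section 5 we show that the resulting lines cancel. We assemble the global cocycle in section 6 and prove the main results in section 7.

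## 2 Local structure of strand diagrams

### 2.1 Diagrams and H-data

We use the terminology of [Ma, section 2]. An *arc diagram* $\mathcal Z$ consists of oriented intervals containing $2k$ points, called *places*, matched into pairs of *twins*. Surgery on the pairs must produce no circles. The places cut the intervals into *steps*. We write $p_-$ and $p_+$ for the steps before and after a place $p$.

The algebra $\mathcal A$ has a finite basis of *diagrams*. A diagram is a collection of non-descending strands between places, with at most one strand beginning, and at most one ending, in each pair. A horizontal strand stands for the sum of its two possible positions in its pair. The product is concatenation, and is zero if endpoints do not match or if two strands cross twice. The differential is the sum of those resolutions of a crossing which lower the number of crossings by one.

Let $S$ be the free abelian group on the steps lying between two places. A diagram has *H-data* $b=(h,s,t)$. Here the *weight* $h\in S$ counts how often each step is covered, and $s,t$ are the sets of pairs at which strands begin and end. We put $h=0$ on the first and last step of each interval.

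As a complex, $\mathcal A=\bigoplus_b\mathcal A_b$. H-data compose by $(h,s,t)(h',t,t')=(h+h',s,t')$. The weight zero part of $\mathcal A$ is spanned by orthogonal idempotents $I_s$.

We call $b$ *viable* if $h$ takes only the values $0$ and $1$. A place $p$ is then *full* if $h(p_-)=h(p_+)=1$. We need two known facts.

**(A)** [LOT2, theorem 9; Ma, section 2.1] If $b$ is not viable, then $\mathcal A_b$ is acyclic.

**(B)** [Ma, sections 2.4 and 2.7] If $b$ is viable and $\mathcal A_b\neq0$, then $\mathcal A_b$ is a tensor product of local complexes, one for each pair $P=\{p,q\}$. The local complex is one-dimensional unless $P\in s\cap t$ and $P$ contains a full place. In that case:

- if only $p$ is full, it has basis $c_p,w_p$, with $dc_p=w_p$;
- if both places are full, it has basis $c_P,g_p,g_q$, with $dc_P=g_p+g_q$.

In $w_p$ and $g_p$, one strand ends and another begins at $p$. We say these diagrams are *broken* at $p$. Likewise $g_q$ is broken at $q$. In all other cases a single strand passes through each full place.

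### 2.2 Broken places

Let $b$ be viable. Call a set $I$ of full places *allowed* if some diagram with H-data $b$ is broken exactly at $I$. By (B), when $\mathcal A_b\ne0$ this means that $I$ contains no twins and that each of its places lies in a pair of $s\cap t$. In particular, subsets of allowed sets are allowed.

By (B) the diagram is then unique, and we denote it $\langle b,I\rangle$. If $I$ is not allowed we put $\langle b,I\rangle=0$. Then
$$d\langle b,I\rangle=\sum_{p\text{ full},\ p\notin I}\langle b,I\cup\{p\}\rangle.\tag{2}$$

Now let $b,b'$ be composable, with weights $h,h'$ and with $bb'$ viable. Put
$$\omega(b,b')=\{p: h(p_+)=h'(p_-)=1\},\qquad \bar\omega(b,b')=\{p: h(p_-)=h'(p_+)=1\}.$$
The full places of $bb'$ are the disjoint union of those of $b$, those of $b'$, and these two sets.

**Lemma 2.1 (Product formula).** *For allowed sets $I,I'$,*
$$\langle b,I\rangle\,\langle b',I'\rangle=\langle bb',\,I\cup I'\cup\omega(b,b')\rangle.$$

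*Proof.* Write $D,D'$ for the two factors, and $J$ for the union on the right.

Suppose $DD'\ne0$. At a place of $\omega(b,b')$, a strand begins in $D$ and another ends in $D'$, so the product is broken. At a place of $\bar\omega(b,b')$ two strands join up, so it is not. At a full place of $b$ or $b'$ nothing changes. Hence $DD'=\langle bb',J\rangle$.

Suppose $DD'=0$. We must show that $J$ is not allowed. By viability, any crossing of $D$ involves a strand which is horizontal at some full place $p$. To cross the same strand again in $D'$, this strand would have to cover $p_+$ a second time. So there is no double crossing.

Hence for some twins $p,q$, a non-horizontal strand of $D$ ends at $p$, and one of $D'$ begins at $q$. Now $D'$ cannot cover $p_+$, since it would then have strands beginning at both twins. So either $p\in I$, or $bb'$ covers $p_-$ but not $p_+$. Similarly, either $q\in I'$, or $bb'$ covers $q_+$ but not $q_-$.

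A diagram with H-data $bb'$ broken exactly at $J$ would therefore have a strand ending at $p$ and a strand beginning at $q$. If $p\in I$, strands would begin at both twins. If $q\in I'$, strands would end at both twins. In the remaining case $D$ covers only $p_-$ at this pair, so the pair is not in $s$, and no strand can begin at $q$. Each case is impossible. ∎

## 3 Tate complexes and twisted cochains

### 3.1 Tate complexes

Let $G=\{1,\tau\}$, $N=1+\tau$ and $\Lambda=\mathbb F((x))$. A *$G$-complex* is a complex $X$ on which $G$ acts by chain maps. Its *Tate complex* is $X((x))$ with differential $d+xN$, and $T(X)$ is a vector space over $\Lambda$. Short exact sequences of $G$-complexes give exact triangles in $T$.

An equivariant chain map $X\otimes Y\to Z$, written $a\otimes b\mapsto ab$, gives a pairing of Tate complexes
$$(ax^i)(bx^j)=a\,\tau^i(b)\,x^{i+j}.\tag{3}$$
This is the usual cup product in the cohomology of $G$. It satisfies the Leibniz rule, and is associative when the underlying pairings are.

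**Definition 3.1.** A $G$-complex is *induced* if it has the form $\mathbb F[G]\otimes Y$. It is *negligible* if it has a finite filtration by $G$-subcomplexes whose quotients are each acyclic or induced.

**Lemma 3.2.**

1. *If $X$ is negligible then $T(X)=0$. Moreover $X\otimes Y$ is negligible for every $G$-complex $Y$, and so is the dual of $X$.*
2. *For any complex $X$, with $\tau$ swapping factors, $T(X\otimes X)\cong H(X)((x))$.*
3. *If $X$ is a $G$-complex with finite-dimensional homology, there is a spectral sequence from $H(X)((x))$ to $T(X)$. In particular $\dim_\Lambda T(X)\le\dim H(X)$.*

*Proof.* The perturbation lemma converges $x$-adically. It replaces $X((x))$ by $H(X)((x))$, with a differential divisible by $x$. This proves (3), and shows that $T$ vanishes on acyclic complexes.

On $\mathbb F[G]\otimes Y$, let $\pi$ be the projection to $1\otimes Y$. Then $x^{-1}\tau\pi$ contracts the Tate complex. Both acyclic and induced complexes are preserved by tensor products and duals, so (1) follows.

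For (2), choose a quasi-isomorphism $H(X)\to X$. Its tensor square is an equivariant quasi-isomorphism, so we may replace $X$ by $H(X)$. Given a basis $a_i$ of $H(X)$, the vectors $a_i\otimes a_i$ are fixed, and the remaining $a_i\otimes a_j$ span an induced complex. ∎

### 3.2 Lines

**Definition 3.3.** Let $\Pi$ be a free abelian group of finite rank. A *line* over $\Pi$ is an $\mathbb F[G\times\Pi]$-module $\mathcal L$, of at most countable dimension, such that $\ker N/\operatorname{im}N$ is one-dimensional.

We write $z^h$ for the action of $h\in\Pi$, and call any $\ell\in\ker N\setminus\operatorname{im}N$ a *generator*. As a $G$-module, $\mathcal L$ is the sum of $\mathbb F\ell$ and a free module. Hence $T(\mathcal L)\cong\Lambda$, and tensor products of lines are lines. Lines pull back along homomorphisms of groups.

### 3.3 Hochschild cochains

Let $\mathcal U$ be a finite-dimensional differential algebra with a $G$-action, graded by non-negative weights $|a|\in S$. We assume that $d$ and $\tau$ preserve weight, and that the weight zero part is spanned by orthogonal idempotents.

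Let $\sigma$ be a weight-preserving automorphism commuting with $d$ and $\tau$, and let $\mathcal L$ be a line over $S$. We define a bimodule $\mathcal U(\sigma,\mathcal L)=\mathcal U\otimes\mathcal L$ by
$$a\cdot(m\otimes l)\cdot a'=a\,m\,\sigma(a')\otimes z^{|a|}l .$$

**Definition 3.4.** $C(\mathcal U;\sigma,\mathcal L)$ is the complex of weight-preserving Hochschild cochains of $\mathcal U$ with values in $\mathcal U(\sigma,\mathcal L)$. Cochains are taken relative to the idempotents, and are normalised, so that they vanish when an input has weight zero.

The differential is the sum of the internal differential $d$ and
$$(\delta\varphi)(a_0,\dots,a_n)=a_0\cdot\varphi(a_1,\dots,a_n)+\sum_i\varphi(\dots,a_ia_{i+1},\dots)+\varphi(a_0,\dots,a_{n-1})\cdot a_n.$$
The group $G$ acts by conjugation. The number of inputs is the *arity*. Since $\mathcal U$ has only finitely many weights, the filtration by arity is finite.

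The formula $(m\otimes l)\otimes(m'\otimes l')\mapsto m\,\sigma(m')\otimes l\otimes z^{|m|}l'$ defines an equivariant bimodule map
$$\mathcal U(\sigma,\mathcal L)\otimes_{\mathcal U}\mathcal U(\sigma',\mathcal L')\longrightarrow\mathcal U(\sigma\sigma',\mathcal L\otimes\mathcal L').$$
It gives an associative cup product of cochains, and hence, by (3), of their Tate complexes.

**Definition 3.5.** A *unit cocycle* for $(\mathcal U;\sigma,\mathcal L)$ is a cocycle in $C(\mathcal U;\sigma,\mathcal L)((x))$ whose arity zero component, at each $\tau$-fixed minimal idempotent, is nonzero in $T(\mathcal L)$.

A product of unit cocycles is a unit cocycle. Our goal is a unit cocycle for $(\mathcal A\otimes\mathcal A;\tau,\mathbb F)$.

## 4 Creation operators on the tensor square

### 4.1 The local algebra

Let $V$ be the complex with basis $c,w$ and $dc=w$. Mathews' creation operator on $V$ sends $w\mapsto c$ [Ma, section 3.3]. Let $W\subset V\otimes V$ be the subcomplex spanned by
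$$e_1=w\otimes c,\qquad e_2=c\otimes w,\qquad u=w\otimes w .$$
Then $de_1=de_2=u$, and $\tau$ exchanges $e_1$ and $e_2$. The homology of $W$ is spanned by $v=e_1+e_2$.

**Definition 4.1.** The *symmetrised creation operator* $A^*\colon W\to W$ is given by $A^*u=v$ and $A^*e_1=A^*e_2=0$.

So $A^*u$ is the sum of the two ways to insert a crossing. The operator commutes with $\tau$, and
$$dA^*+A^*d=1+\tau.\tag{4}$$

**Definition 4.2.** The *local algebra* $Q$ is graded by $\mathbb Z^2$, with nonzero summands
$$Q_{00}=\mathbb F1,\qquad Q_{10}=\mathbb F\xi,\qquad Q_{01}=\mathbb F\eta,\qquad Q_{11}=W.$$
The products are $\xi\eta=u$ and $\eta\xi=v$. The elements $1,\xi,\eta$ are $\tau$-invariant cycles.

Since $u$ and $v$ are invariant cycles, $Q$ is a differential algebra with $G$-action. Section 3.3 applies to it, with $\mathbb Z^2$ in place of $S$.

### 4.2 The local cocycle

Write $\mathbb F[\mathbb Z^2]=\mathbb F[z_1^{\pm1},z_2^{\pm1}]$, and put $\alpha=1+z_1$ and $\beta=1+z_2$. Let $\mathcal L_0$ be the free $\mathbb F[\mathbb Z^2]$-module on $\ell_1,\ell_2$, and set
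$$\ell=\beta\ell_1+\alpha\ell_2,\qquad N\ell_1=\alpha\ell,\qquad N\ell_2=\beta\ell.$$
Then $N\ell=0$, so $\tau=1+N$ is an involution. As $\alpha$ and $\beta$ are coprime, $\ker N=\mathbb F[\mathbb Z^2]\ell$, while $\operatorname{im}N=(\alpha,\beta)\ell$. So $\mathcal L_0$ is a line, with generator $\ell$.

**Proposition 4.3.** *There is a unit cocycle for $(Q;\tau,\mathcal L_0)$.*

*Proof.* Put $\ell_3=z_2\ell_1+\ell_2$, so that $N\ell_3=(1+z_1z_2)\ell$. Define cochains of arity $0$, $1$ and $2$ by
$$\begin{aligned}
&\Phi_0=1\otimes\ell,\\
&\Phi_1(\xi)=x^{-1}\xi\otimes\ell_1,\qquad \Phi_1(\eta)=x^{-1}\eta\otimes\ell_2,\\
&\Phi_1(y)=A^*y\otimes\ell+x^{-1}y\otimes\ell_3\qquad(y\in W),\\
&\Phi_2(\xi,\eta)=x^{-1}e_1\otimes\ell,\qquad\Phi_2(\eta,\xi)=0.
\end{aligned}$$
All other lists of inputs have total weight outside $\{0,1\}^2$, where $Q$ vanishes. Clearly $(d+xN)\Phi_0=0$.

In arity one, $\delta\Phi_0$ sends
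$$\xi\mapsto\xi\otimes\alpha\ell,\qquad\eta\mapsto\eta\otimes\beta\ell,\qquad y\mapsto(y+\tau y)\otimes\ell+y\otimes(1+z_1z_2)\ell.$$
By (4), this equals $(d+xN)\Phi_1$.

In arity two,
$$\begin{aligned}
\delta\Phi_1(\eta,\xi)&=x^{-1}v\otimes(z_2\ell_1+\ell_3+\ell_2)+A^*v\otimes\ell=0,\\
\delta\Phi_1(\xi,\eta)&=x^{-1}u\otimes(z_1\ell_2+\ell_3+\ell_1)+A^*u\otimes\ell=(x^{-1}u+v)\otimes\ell.
\end{aligned}$$
Since $de_1=u$ and $Ne_1=v$, this equals $(d+xN)\Phi_2$. Hence $\Phi=\Phi_0+\Phi_1+\Phi_2$ is a unit cocycle. ∎

### 4.3 Localising the swap

Let $\Delta=\bigoplus_b\mathcal A_b\otimes\mathcal A_b$ be the diagonal subalgebra of $\mathcal A\otimes\mathcal A$, with $\tau$ swapping factors. We give its summand at $b=(h,s,t)$ weight $h$. We compare $\Delta$ with the algebra
$$\mathcal E=\bigoplus_{b\text{ viable}}\mathcal E_b,\qquad \mathcal E_b=\mathcal A_b\otimes\bigotimes_{\text{places }p}Q_{h(p_+)\,h(p_-)}.$$
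Products in $\mathcal E$ are taken factor by factor, and non-viable products are zero.

Let $\sigma_p$ be the automorphism of $\mathcal E$ which applies $\tau$ to the factor at $p$ alone. We let $G$ act on $\mathcal E$ by $\tau=\prod_p\sigma_p$. Thus $G$ acts trivially on the factor $\mathcal A_b$.

Omitting one-dimensional factors, $\mathcal E_b$ is $\mathcal A_b$ tensored with one copy of $W$ for each full place. Multiplication $\mathcal E_b\otimes\mathcal E_{b'}\to\mathcal E_{bb'}$ inserts $u$ at each place of $\omega(b,b')$, and $v$ at each place of $\bar\omega(b,b')$.

Define $\psi\colon\Delta\to\mathcal E$ to be zero on non-viable summands, and otherwise by
$$\psi\big(\langle b,I_1\rangle\otimes\langle b,I_2\rangle\big)=\langle b,I_1\cup I_2\rangle\otimes\bigotimes_{p\text{ full}}y_p,\qquad
y_p=\begin{cases}u&p\in I_1\cap I_2,\\ e_1&p\in I_1\setminus I_2,\\ e_2&p\in I_2\setminus I_1,\\ v&p\notin I_1\cup I_2.\end{cases}$$

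**Lemma 4.4.** *The map $\psi$ is an equivariant homomorphism of differential algebras. On each summand its cone is negligible.*

*Proof.* Equivariance is clear. By (2), a viable $\mathcal A_b$ is the quotient of $\bigotimes_{p\text{ full}}V$ by the span of the non-allowed sets, with $w$ marking broken places. The map $V\otimes V\to V\otimes W$ given by
$$c\otimes c\mapsto c\otimes v,\qquad y\mapsto w\otimes y\quad(y\in W)$$
is a chain map. Its tensor product over the full places descends to $\psi$, because a set containing a non-allowed set is not allowed. So $\psi$ is a chain map.

By lemma 2.1, multiplication in $\Delta$ adds $\omega(b,b')$ to both broken sets, and adds $\bar\omega(b,b')$ to neither. Under $\psi$ these places receive $u$ and $v$ respectively, as they do under multiplication in $\mathcal E$. So $\psi$ respects a product whenever it is nonzero on both factors. If it kills a viable factor, then $I_1\cup I_2$ contains twins, and it kills the product too. Hence $\psi$ is multiplicative.

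For non-viable $b$ the cone is acyclic by (A). For viable $b$, filter the source by $|I_1\cup I_2|$ and the target by the number of broken places. The associated graded map splits according to the set $I=I_1\cup I_2$.

If $I$ is allowed, the corresponding piece is the map
$$\bigotimes_{p\in I}W\longrightarrow\bigotimes_{p\text{ full}}W$$
which inserts $v$ at the places outside $I$. This is a quasi-isomorphism.

If $I$ is not allowed, the target is zero. The source has a basis of pairs with $I_1\neq I_2$, which $G$ permutes freely. Filtering it by $|I_1|+|I_2|$ gives induced complexes. ∎

Let $\mathcal L_p$ be the pullback of $\mathcal L_0$ along $S\to\mathbb Z^2$, $h\mapsto(h(p_+),h(p_-))$. Put $\mathcal L_{\mathcal Z}=\bigotimes_p\mathcal L_p$.

**Proposition 4.5.** *There is a unit cocycle for $(\mathcal E;\tau,\mathcal L_{\mathcal Z})$.*

*Proof.* Fix $p$. Write elements of $\mathcal E$ as $a\otimes y$, where $y$ is the factor at $p$ and $a$ is the rest. With $\Phi$ as in proposition 4.3, set
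$$\Phi^p(a_1\otimes y_1,\dots,a_n\otimes y_n)=a_1\cdots a_n\otimes\Phi(y_1,\dots,y_n).$$
Multiplication of the $a_i$ is an associative equivariant chain map, so this construction commutes with $\delta$, $d$ and $\tau$. Hence $\Phi^p$ is a unit cocycle for $(\mathcal E;\sigma_p,\mathcal L_p)$. Now take the product over all places. ∎

## 5 Cancellation of lines

### 5.1 The group of lines

Let $\mathcal L$ be a line over $\Pi$. Consider the double complex of normalised group cochains $C^n(\Pi;\mathcal L)\,x^j$, for $n\ge0$ and $j\in\mathbb Z$, with differentials $\delta$ and $xN$. Filtering by $n$ gives a spectral sequence with
$$E_2=H^*(\Pi;\mathbb F)[x^{\pm1}].$$

Cup product and (3) pair the spectral sequences of $\mathcal L$ and $\mathcal L'$ into that of $\mathcal L\otimes\mathcal L'$. For the line $\mathbb F$ the spectral sequence collapses. The $E_2$ page of any line is free over that of $\mathbb F$, on the generator $1$.

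It follows that if $1$ survives to $E_n$, then $E_n=E_2$. We then define the *obstruction* $o_n(\mathcal L)\in H^n(\Pi;\mathbb F)$ by $d_n(1)=o_n(\mathcal L)\,x^{1-n}$. It is natural in $\Pi$. When it is defined for both $\mathcal L$ and $\mathcal L'$, the Leibniz rule gives
$$o_n(\mathcal L\otimes\mathcal L')=o_n(\mathcal L)+o_n(\mathcal L').\tag{5}$$
We call $\mathcal L$ *unobstructed* if $o_n(\mathcal L)=0$ for all $n\ge2$.

**Lemma 5.1.** *If $\mathcal L$ is unobstructed, there are $\gamma_n\in C^n(\Pi;\mathcal L)$, for $n\ge0$, such that $\gamma_0$ is a generator and $\delta\gamma_n=N\gamma_{n+1}$.*

*Proof.* As $1$ survives to every page, we can find $\gamma_0,\dots,\gamma_m$ for some $m>\operatorname{rank}\Pi$. The cochain $\delta\gamma_m$ takes values in $\ker N$. Its image in $C^{m+1}(\Pi;\mathbb F)$ is a cocycle, and hence a coboundary. Adding to $\gamma_m$ a cochain with values in $\mathbb F\gamma_0$, we make this image zero. Then $\gamma_{m+1}$ exists, and we repeat. ∎

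Call lines $\mathcal L,\mathcal L'$ *equivalent* if $\mathcal L\otimes\mathcal M\cong\mathcal L'\otimes\mathcal M'$ for some unobstructed lines $\mathcal M,\mathcal M'$. Let $\Gamma(\Pi)$ be the set of equivalence classes.

**Lemma 5.2.** *Tensor product makes $\Gamma(\Pi)$ an abelian group, contravariant in $\Pi$. Its zero class consists of the unobstructed lines. It has a natural filtration $\Gamma=\Gamma^2\supset\Gamma^3\supset\cdots$, vanishing beyond the rank of $\Pi$, such that $o_n$ embeds $\Gamma^n/\Gamma^{n+1}$ in $H^n(\Pi;\mathbb F)$.*

*Proof.* By (5), tensoring with an unobstructed line does not change the first nonzero obstruction. So $\Gamma(\Pi)$ is a commutative monoid, with zero class as stated. Also by (5), squaring a line raises the degree of its first nonzero obstruction. So some power of each line is unobstructed, and inverses exist. Let $\Gamma^n$ consist of the classes with $o_r=0$ for $r<n$. The last claim is then (5). ∎

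### 5.2 Symbols

For homomorphisms $f,g\colon\Pi\to\mathbb Z$, let $\{f,g\}\in\Gamma(\Pi)$ be the class of the pullback of $\mathcal L_0$ along $(f,g)$.

**Lemma 5.3.**

1. $2\{f,g\}=0$, *and* $\{f,g\}=\{g,f\}=\{f,f+g\}$.
2. $\{f,0\}=\{f,-f\}=0$.
3. $\{f,g\}+\{f+g,e\}=\{f,g+e\}+\{g,e\}$.

*Proof.* By lemma 5.2, $\Gamma(\mathbb Z^2)$ has at most two elements, so $GL_2(\mathbb Z)$ acts trivially on it. This gives (1). The maps in (2) factor through $\mathbb Z$, and $\Gamma(\mathbb Z)=0$.

For (3) we may take $f,g,e$ to be the coordinates on $\mathbb Z^3$. Let $\kappa$ be the sum of the four symbols. The obstruction $o_2\{f,g\}$ is a fixed multiple of $f\smile g$, so it is bilinear. Hence $o_2(\kappa)=0$ and $\kappa\in\Gamma^3(\mathbb Z^3)$.

This subgroup has at most two elements, so $\kappa$ is unchanged by cyclic permutations of $f,g,e$. In the sum of its three cyclic permutations, each symbol appears twice, up to the symmetry in (1). So $3\kappa=0$. Since also $2\kappa=0$, we have $\kappa=0$. ∎

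### 5.3 Twins cancel

For each place let $j_p(h)=h(p_+)-h(p_-)$. Define $\partial\colon S\to\mathbb Z^{\text{pairs}}$ by $(\partial h)_{\{p,q\}}=j_p(h)+j_q(h)$, and let $\Pi_{\mathcal Z}=\ker\partial$. Identifying sets of pairs with their indicator functions, any diagram with H-data $(h,s,t)$ satisfies
$$\partial h=s-t.\tag{6}$$

**Proposition 5.4.** *The restriction of $\mathcal L_{\mathcal Z}$ to $\Pi_{\mathcal Z}$ is unobstructed.*

*Proof.* List the places as $p_1,\dots,p_{2k}$, interval by interval and in order along each interval. On $\Pi_{\mathcal Z}$ put $j_i=j_{p_i}$ and $f_i=j_1+\dots+j_i$, with $f_0=0$. Since $h$ vanishes at the ends of intervals, $f_{i-1}$ and $f_i$ are the multiplicities before and after $p_i$. By lemma 5.3(1), the class of $\mathcal L_{\mathcal Z}$ is
$$\lambda=\sum_i\{f_i,f_{i-1}\}=\sum_i\{f_{i-1},j_i\}.$$

By lemma 5.3, the operation
$$(f,a)*(g,a')=(f+g,\ a+a'+\{f,g\})$$
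on $\operatorname{Hom}(\Pi_{\mathcal Z},\mathbb Z)\times\Gamma(\Pi_{\mathcal Z})$ is associative and commutative, with identity $(0,0)$. Multiplying from left to right gives
$$(j_1,0)*\cdots*(j_{2k},0)=(0,\lambda).$$

Now reorder the factors so that twins are adjacent. On $\Pi_{\mathcal Z}$ twins satisfy $j_q=-j_p$, and $(j_p,0)*(-j_p,0)=(0,0)$. Hence $\lambda=0$. ∎

For instance, for the torus algebra the $j_i$ have the form $f,g,-f,-g$. Then $\lambda=\{f+g,f\}+\{g,f+g\}=2\{f,g\}=0$.

## 6 Constructing the global cocycle

### 6.1 Removing the line

**Proposition 6.1.** *There is a unit cocycle for $(\mathcal E;\tau,\mathbb F)$.*

*Proof.* Group the sets $s$ of pairs into classes modulo the image of $\partial$. Choose a representative $s_*$ of each class. For each $s$ in that class choose $r(s)\in S$ with $\partial r(s)=s_*-s$. By (6), if $a\in\mathcal E$ is nonzero with H-data $(h,s,t)$, then
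$$[a]=r(s)+h-r(t)$$
lies in $\Pi_{\mathcal Z}$. This quantity is additive under composition of H-data.

Proposition 5.4 and lemma 5.1 give cochains $\gamma_n\in C^n(\Pi_{\mathcal Z};\mathcal L_{\mathcal Z})$. For composable $a_1,\dots,a_n$ with initial idempotent $I_s$, set
$$\Theta(a_1,\dots,a_n)=x^{-n}\,a_1\cdots a_n\otimes z^{-r(s)}\gamma_n([a_1],\dots,[a_n]).$$
Since $z^hz^{-r(t)}=z^{-r(s)}z^{[a]}$, this construction takes the group coboundary to the Hochschild coboundary. Multiplication is an equivariant chain map, so $\Theta$ is a cocycle for $(\mathcal E;1,\mathcal L_{\mathcal Z})$. Its arity zero component at $I_s$ is the generator $\ell_s=z^{-r(s)}\gamma_0$.

Left multiplication by $\Theta$ is a chain map
$$C(\mathcal E;\tau,\mathbb F)((x))\longrightarrow C(\mathcal E;\tau,\mathcal L_{\mathcal Z})((x))$$
respecting the arity filtration. On the associated graded it comes from a sum of maps $X\to X\otimes\mathcal L_{\mathcal Z}$, $\varphi\mapsto\varphi\otimes\ell_s$. These are injective with induced cokernel. So multiplication by $\Theta$ is a quasi-isomorphism.

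Hence the cocycle of proposition 4.5 is cohomologous to $\Theta\Psi$ for some cocycle $\Psi$. Comparing arity zero components shows that $\Psi$ is a unit cocycle. ∎

### 6.2 Returning to the strand algebra

Let $\mathcal B=\mathcal A\otimes\mathcal A$. The weight of an element is the sum of the weights of its two factors, and $\tau$ swaps the factors.

**Theorem 6.2.** *There is a unit cocycle $\Psi$ for $(\mathcal B;\tau,\mathbb F)$. Its class is invertible in the ring*
$$T\big(C(\mathcal B;1,\mathbb F)\big)\oplus T\big(C(\mathcal B;\tau,\mathbb F)\big).$$

*Proof.* Let $C'$ be the complex of normalised weight-preserving cochains of $\Delta$ with values in $\mathcal E(\tau,\mathbb F)$, on which $\Delta$ acts through $\psi$. Composition with $\psi$ gives equivariant chain maps
$$C(\Delta;\tau,\mathbb F)\longrightarrow C'\longleftarrow C(\mathcal E;\tau,\mathbb F).$$
In arity zero both are the identity. In arity $n$ the left-hand complex is a finite sum of complexes
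$$\operatorname{Hom}(\Delta_{b_1}\otimes\cdots\otimes\Delta_{b_n},\ \Delta_{b_1\cdots b_n}),$$
and the other two are similar. Changing one factor at a time, lemmas 4.4 and 3.2(1) show that both maps induce isomorphisms on $T$. So proposition 6.1 gives a unit cocycle for $(\Delta;\tau,\mathbb F)$.

Next consider the map
$$C(\mathcal B;\tau,\mathbb F)\longrightarrow C(\Delta;\tau,\mathbb F)$$
which restricts the inputs to $\Delta$ and projects the output to $\Delta$. The projection is a $\Delta$-bimodule map, so this is a surjective equivariant chain map.

In each arity, its kernel splits according to the summands $\mathcal A_b\otimes\mathcal A_{b'}$ containing the inputs and the output. At least one of these has $b\ne b'$, so $G$ permutes the pieces freely. Hence the kernel is negligible, and the class of our unit cocycle lifts. The $\tau$-fixed minimal idempotents of $\mathcal B$ are those of $\Delta$, so any cocycle $\Psi$ representing the lift is a unit cocycle.

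Finally, $T(C(\mathcal B;1,\mathbb F))$ is a finite-dimensional algebra over $\mathbb F((x^2))$. Taking arity zero components maps it to $\prod_s\Lambda$. The kernel is nilpotent, because the arity filtration is finite and multiplicative. The image of $[\Psi]^2$ is invertible, so $[\Psi]^2$ is invertible, and hence so is $[\Psi]$. ∎

## 7 Hochschild homology and double covers

### 7.1 The Tate isomorphism

*Proof of theorem 1.2.* For a $\mathcal B$-bimodule $X$ with compatible $G$-action, let $CH(X)$ be its normalised Hochschild chain complex relative to the idempotents. Write ${}^\tau X=\mathcal B(\tau,\mathbb F)\otimes_{\mathcal B}X$. This is $X$ with its left action twisted by the swap.

A cochain $\varphi$ of arity $r$ acts by cap product:
$$\varphi\cap(m\otimes a_1\otimes\cdots\otimes a_n)=\big(\varphi(a_{n-r+1},\dots,a_n)\otimes_{\mathcal B}m\big)\otimes a_1\otimes\cdots\otimes a_{n-r}.$$
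This pairing is an equivariant chain map, and is associative with respect to cup product. By (3), the ring in theorem 6.2 therefore acts on $T(CH(X))\oplus T(CH({}^\tau X))$. The invertible class $[\Psi]$ gives
$$T(CH(X))\cong T(CH({}^\tau X)).\tag{7}$$

Take $X=M\otimes M$, and let $R$ be the normalised bar resolution of $\mathcal A$. As $G$-complexes,
$$(R\otimes R)\otimes_{\mathcal B^e}X=HC(M)\otimes HC(M),\qquad (R\otimes R)\otimes_{\mathcal B^e}{}^\tau X=HC(M\otimes^LM),$$
where $\mathcal B^e=\mathcal B\otimes\mathcal B^{op}$.

The shuffle map from $R\otimes R$ to the bar resolution of $\mathcal B$ is equivariant, and is a homotopy equivalence of bimodules. So these two complexes map by equivariant quasi-isomorphisms to $CH(X)$ and $CH({}^\tau X)$. In the same way, a change of resolution $R$ changes them only by equivariant quasi-isomorphisms.

Now (7) and lemma 3.2(2) give the required isomorphism. The remaining statements follow from lemma 3.2(3). ∎

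### 7.2 Collapse of the spectral sequence

We use two facts from [LT].

First, $\mathcal A(\mathcal Z)$ is homologically smooth [LT, section 4.1]. So the resolution $R$ can be chosen finite-dimensional.

Second, the map $a\mapsto a\otimes a$ identifies $HC(M)$ with the page $E^1=E^2$ of the spectral sequence of section 1.1, and identifies the Hochschild differential with $d^2$ [LT, section 3.3]. No grading is needed here, since for $a\in R\otimes_{\mathcal A}M$,
$$d(a\otimes a)=N(da\otimes a),\qquad d(da\otimes a)=da\otimes da.$$
Thus $E^3=HH(M)$, and from this page onwards the spectral sequence does not depend on $R$.

*Proof of theorem 1.1.* Take $R$ finite-dimensional, and suppose first that $M$ is finite-dimensional. Then so is $Y=HC(M\otimes^LM)$.

The spectral sequence in question is the Bockstein spectral sequence of the complex $Y[x^{-1}]$ with differential $N+x^{-1}d$. This is a finite-rank free complex over $\mathbb F[x^{-1}]$, so $\dim E^\infty$ is the rank of its homology. That rank may be computed over the field $\Lambda$. By theorem 1.2,
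$$\dim E^\infty=\dim_\Lambda T(Y)=\dim HH(M)=\dim E^3.$$
So the spectral sequence collapses at $E^3$.

In general, as $\mathcal A$ is finite-dimensional, $M$ is the directed union of its finite-dimensional differential sub-bimodules. Each page of the spectral sequence, together with its differential, commutes with directed colimits. So it collapses at $E^3$ for every $M$. ∎

### 7.3 Branched double covers

*Proof of corollary 1.3.* We follow [LT, section 4.3]. Cut the exterior of $K$ along $F$. This gives a bordered manifold with two boundary components, and hence a bimodule $\widehat{CFDA}$ over the strand algebra of $F$. Let $M$ be a differential bimodule representing it. Then $M=\bigoplus_iM_i$, where $M_i$ is a bimodule over the summand of the algebra with $\operatorname{genus}(F)+i$ strands.

The self-pairing theorem [LOT2, theorem 14] identifies $HH(M_i)$ with $\widehat{HFK}(Y,K,i)$. The exterior of $\widetilde K$, cut along a lift of $F$, consists of two copies of the same bordered manifold glued end to end. By the pairing theorem of [LOT2], its bimodule is $M\otimes^LM$. Hence
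$$HH(M_i\otimes^LM_i)\cong\widehat{HFK}(\Sigma(K),\widetilde K,i).$$
The result follows by applying theorem 1.2 to $M_i$. ∎
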